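\documentclass[prl,letterpaper,aps,10pt,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{Heisenberg scaling from protected states of atomic arrays in free space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spontaneous emission at a rate $\Gamma$ restricts the frequency
sensitivity of $N$ independent atoms to a $1/\sqrt N$ scaling, even
with entanglement and error correction. Subradiant states are known to
outperform independent atoms in small ensembles. We show that in
subwavelength arrays they restore the $1/N$ scaling. For a chain of
spacing $a<\lambda/2$ we construct states with a finite density of
excitations and an exponentially small emission rate, and we prove that
the threshold density for such states is $1/2-a/\lambda$. This fixes the
asymptotically optimal sensitivity,
$\delta\omega\simeq2/[(1-2a/\lambda)N\tau]$, among all sequences whose
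Hamiltonian conserves the excitation number during an interrogation time
$\tau\gg1/\Gamma$. The optimum is reached by a static cancellation of the
dipole-dipole exchange. With the exchange present and no control between
the pulses, a stack of rings still gives
$\delta\omega=O[\ln(N\Gamma\tau)/N\tau]$. With single-atom pulses alone,
the sensitivity of one ring improves exponentially with $N$.
\end{abstract}

\maketitle

\textbf{\emph{Introduction}} A Ramsey measurement on $N$ atoms that do
not decay can resolve a frequency $1/(N\tau)$ in a time
$\tau$~\cite{Bollinger}. Independent spontaneous emission destroys this
Heisenberg scaling, and no choice of state or control brings it
back~\cite{DCS,Zhou}. The best current protocols for decaying atoms, based
on GHZ states~\cite{Kielinski} and spin grid states~\cite{Burgath},
therefore improve only the prefactor of a $1/\sqrt N$ law. Heisenberg
scaling is known to survive spatially correlated dephasing~\cite{Jeske},
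and atoms placed at a single point have perfectly dark
states~\cite{Dicke}. An array in free space is a harder case, because its
decay matrix has full rank and the number of strongly radiating modes
grows with its size.

Ostermann, Ritsch and Genes~\cite{ORG} proposed to steer such an ensemble
into subradiant states by adding atom-dependent phases to the Ramsey
pulses. They found a gain over independent atoms, analytically for two
atoms and numerically for four and five. Later numerical work indicated
an improvement faster than $1/\sqrt N$ for small ensembles~\cite{OPRG} and
a nonexponential decay of the clock signal in chains~\cite{Henriet}.
Narrow subradiant lines have also been proposed for sensing with weak
light~\cite{Facchinetti,Zafra}. To our knowledge, the attainable
sensitivity at large $N$ has not been determined.

The obstacle is that Heisenberg scaling needs a number of protected
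excitations of order $N$. A single excitation can live exponentially long
in a ring~\cite{Asenjo}, and local level shifts can make it very dark in
other geometries~\cite{Makarov}. Special pairs of excitations are dark in
infinite arrays~\cite{Wang}. The known multiply excited states of a
chain, however, are fermionized and have rates that fall only as a power
of $N$~\cite{Asenjo,Zhang}. At finite density they lose excitations in
collisions~\cite{Poddubny}. For atoms along a waveguide, subradiance was
found to end at half filling~\cite{Poshakinskiy}.

In this paper we determine how many excitations a free-space chain can
hold without radiating, and we derive the optimal sensitivity from this
number [Eq.~(\ref{main})]. The optimal protocol cancels the coherent
dipole-dipole exchange. We then treat the unmodified master equation of
Ref.~\cite{ORG} and show that rings of atoms come within a logarithmic
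factor of the Heisenberg limit [Eq.~(\ref{stack})]. Finally, we show that
the single-atom pulses of Ref.~\cite{ORG} give an exponential gain once
the area of the first pulse is reduced [Eq.~(\ref{product})]. All results
are analytical and hold for the full many-body dynamics.

\textbf{\emph{Model for $N$ atoms}} We consider identical two-level atoms
at fixed positions $\mathbf r_i$, with parallel dipoles along the unit
vector $\mathbf d$ and transition wave number $k_0=2\pi/\lambda$. Let
$\ket G$ be the ground state and $\hat n=\sum_i\sigma_i^+\sigma_i^-$ the
excitation number. Between the pulses the state obeys~\cite{Lehmberg}
\begin{equation}\label{master}
\dot\rho=i[\rho,H]+\sum_{i,j}\Gamma_{ij}\,\sigma_i^-\rho\,\sigma_j^+
-\tfrac12\{\hat I,\rho\},
\end{equation}
where $\hat I=\sum_{ij}\Gamma_{ij}\sigma_i^+\sigma_j^-$ is the photon
emission rate, $\Gamma_{ii}=\Gamma$, and
\begin{equation}
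H=\omega\hat n+H_{\rm dd}+V,\qquad
H_{\rm dd}=\sum_{i\neq j}\Omega_{ij}\sigma_i^+\sigma_j^- .
\end{equation}
The detuning $\omega$ is to be estimated. The optional control $V$ is any
$\omega$-independent Hamiltonian with $[V,\hat n]=0$, and it may depend on
time. We set $V\ket G=0$. Free evolution means $V=0$.

For two atoms at distance $\xi/k_0$, with an angle $\theta$ between their
separation and $\mathbf d$, the coupling
$K_{ij}=\Omega_{ij}-i\Gamma_{ij}/2$ is
\begin{equation}\label{green}
K_{ij}=-\frac{3\Gamma}{4}e^{i\xi}\left[\frac{1-\cos^2\theta}{\xi}
+(1-3\cos^2\theta)\frac{i\xi-1}{\xi^3}\right].
\end{equation}
Its dissipative part is an average over emission directions $\mathbf u$,
\begin{equation}\label{angular}
\Gamma_{ij}=\Gamma\int d\mu(\mathbf u)\,
e^{ik_0\mathbf u\cdot(\mathbf r_i-\mathbf r_j)},
\end{equation}
with the probability measure
$d\mu=\frac{3}{8\pi}[1-(\mathbf u\cdot\mathbf d)^2]\,d^2u$.

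A Ramsey sequence consists of an instantaneous unitary $\mathcal R_1$
applied to $\ket G$, evolution for a time $\tau$, a second unitary
$\mathcal R_2$, and a measurement of $S^z=\hat n-N/2$. As in
Ref.~\cite{ORG}, its sensitivity is
\begin{equation}
\delta\omega=\min_\omega
\frac{\Delta S^z}{|\partial_\omega\langle S^z\rangle|}.
\end{equation}
It satisfies $\delta\omega\ge\mathcal F^{-1/2}$, where $\mathcal F$ is
the quantum Fisher information of $\rho(\tau)$~\cite{BC}.

Our benchmark follows from a theorem of Refs.~\cite{DCS,Zhou}. Suppose
that the generator of the signal equals
$\sum_{ll'}h_{ll'}L_l^\dagger L_{l'}$, with jump operators $L_l$ and a
Hermitian matrix $h$. Then every protocol of duration $\tau$, including
those with ancillas and fast adaptive control, has
$\mathcal F\le4\tau\|\sum_{ll'}(h^2)_{ll'}L_l^\dagger L_{l'}\|$.
Diagonalizing the matrix $\Gamma_{ij}$, with eigenvalues
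$\gamma_l\ge\gamma_{\min}$, gives $\hat n=\sum_lL_l^\dagger L_l/\gamma_l$.
Hence
\begin{equation}\label{bench}
\delta\omega\ge\sqrt{\frac{\gamma_{\min}}{4N\tau}} .
\end{equation}
For independent atoms $\gamma_{\min}=\Gamma$.

To go below the independent-atom value we use a GHZ-type
sequence~\cite{Bollinger} in which a protected state replaces the fully
excited one. Let $\ket\psi$ be normalized and contain $n\ge1$
excitations, and put $\ket\pm=(\ket\psi\pm\ket G)/\sqrt2$. The first
pulse prepares $\ket+$. The second maps $\ket+$ and $\ket-$ to the
states with $S^z=N/2$ and $S^z=-N/2$. For static $V$ define
\begin{equation}
K=H_{\rm dd}+V-\tfrac i2\hat I,\qquad
\mathcal C=\bra\psi e^{-iK\tau}\ket\psi .
\end{equation}
The jump term of Eq.~(\ref{master}) vanishes on $\ket\psi\bra G$, which
therefore evolves into $e^{-in\omega\tau}e^{-iK\tau}\ket\psi\bra G$. The
part of $\rho$ that commutes with $\hat n$ does not depend on $\omega$.
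Since $\mathcal R_2^\dagger S^z\mathcal R_2\ket G=(N/2)\ket\psi$, the
signal is a constant plus
$(N/2)\,{\rm Re}(\mathcal Ce^{-in\omega\tau})$. With $\Delta S^z\le N/2$
this yields
\begin{equation}\label{cat}
\delta\omega\le\frac{1}{n\tau|\mathcal C|}.
\end{equation}
The task is thus to make $n$ large while keeping $|\mathcal C|$ close to
one.

\textbf{\emph{Analytical results for a chain}} Let the atoms sit at
positions $xa$, $x=0,\dots,N-1$, and write $\eta=2a/\lambda$. With
$\sigma(q)=\sum_xe^{-iqx}\sigma_x^-$, Eq.~(\ref{angular}) becomes
\begin{equation}\label{cone}
\hat I=\Gamma\int_{-1}^1du\,W(u)\,
\sigma(\pi\eta u)^\dagger\sigma(\pi\eta u),
\end{equation}
where $W=\frac34(1-u^2)\cos^2\theta+\frac38(1+u^2)\sin^2\theta$ has unit
integral and $W\ge\frac38(1-u^2)$. Only wave numbers in the light cone
$|q|\le\pi\eta$ radiate.

For $\eta>1$ the light cone covers the Brillouin zone. Keeping
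$|u|\le1/\eta$ in the integral and using Parseval's identity gives
$\gamma_{\min}\ge3\Gamma(1-\eta^{-2})/(4\eta)$. By Eq.~(\ref{bench}), no
protocol then improves on the $1/\sqrt N$ scaling. From here on we assume
$0<\eta<1$.

A dark many-body wave function must vanish when two excitations meet, and
in each coordinate it must contain only wave numbers outside the light
cone. The fermionized ansatz violates the second condition because it has
a kink at coinciding positions. A double zero removes the kink. We
therefore choose an integer $1\le s<(1-\eta)N/2$, set $L=N-s$, and take
\begin{equation}\label{jastrow}
\psi(x_1,\dots,x_n)\propto\prod_{i}(-1)^{x_i}w(x_i)
\prod_{i<j}\sin^2\frac{\pi(x_i-x_j)}{L}.
\end{equation}
The pair factor is that of the Haldane-Shastry wave
functions~\cite{Haldane,Shastry}. The window $w$, defined in Appendix A,
is flat in the bulk and tapers off over $s$ sites at each end.

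In each coordinate the pair factor is a trigonometric polynomial of
degree $n-1$. The spectrum of $\psi$ is thus a band of width about
$4\pi n/L$ around $q=\pi$, broadened slightly by the window. This band
avoids the light cone for all $n$ up to
\begin{equation}\label{ns}
n_s=\left\lfloor\frac L2\left(1-\eta-\frac sN\right)\right\rfloor+1
\ge\frac{(1-\eta)N}{2}-s .
\end{equation}
For every $n\le n_s$, Appendix A gives
\begin{equation}\label{dark}
\bra\psi\hat I\ket\psi\le8N^2\Gamma\,e^{-\pi s^2/N}.
\end{equation}
Taking $s$ proportional to $N$, we see that the emission is exponentially
small at every filling $n/N$ below
\begin{equation}
\nu_c=\frac{1-\eta}{2}=\frac12-\frac a\lambda .
\end{equation}

The exchange $H_{\rm dd}$ does not in general preserve the state
(\ref{jastrow}), so we cancel it with the static two-body control
$V=-H_{\rm dd}$. Then
$\mathcal C=\bra\psi e^{-\hat I\tau/2}\ket\psi
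\ge1-\tau\langle\hat I\rangle/2$, and Eq.~(\ref{cat}) gives
\begin{equation}\label{upper}
\delta\omega\le\frac{1}{(\nu_cN-s)\,\tau\,
\big(1-4N^2\Gamma\tau e^{-\pi s^2/N}\big)}
\end{equation}
whenever the last bracket is positive.

No other state does substantially better. We prove in Appendix B that
above $\nu_c$ the emission of \emph{every} state is extensive: for each
$\nu_0>\nu_c$ there is a $c>0$ such that, for all sufficiently large $N$,
\begin{equation}\label{bright}
\hat I\ge c\,\Gamma N\quad\text{on the subspace }\hat n\ge\nu_0N .
\end{equation}

To turn this into a limit on the sensitivity, suppose that
$\hat I\ge c\Gamma(\hat n-n_0)$ for some integer $n_0\ge0$, and let
$Y=\max(\hat n-n_0,0)$. The Hamiltonian commutes with $Y$. Each emission
from a sector with $\hat n>n_0$ lowers $Y$ by one, so
$d\langle Y\rangle/dt\le-c\Gamma\langle Y\rangle$ and
$\langle Y\rangle_\tau\le Ne^{-c\Gamma\tau}$. The rotation
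$e^{-i\omega\tau\hat n}$ commutes with the rest of the evolution and can
be applied last. Therefore $\mathcal F\le4\tau^2{\rm Var}_\tau(\hat n)$.
Since $(\hat n-n_0/2)^2\le n_0^2/4+NY$, we obtain
\begin{equation}\label{lower}
\delta\omega\ge\frac{1}{\tau\sqrt{n_0^2+4N^2e^{-c\Gamma\tau}}}
\end{equation}
for any initial state, any control $V$ and any final measurement. By
Eq.~(\ref{bright}) we may take $n_0=\lceil\nu_0N\rceil$ for any
$\nu_0>\nu_c$.

Let $[\delta\omega]_{\rm opt}$ be the infimum of $\delta\omega$ over
$\mathcal R_1$, $\mathcal R_2$ and $V$. Consider the limit $N\to\infty$
with $\Gamma\tau\to\infty$ and $\ln(\Gamma\tau)/N\to0$. The choice
$s=\lceil\sqrt{N\ln(N^3\Gamma\tau)/\pi}\,\rceil$ has $s/N\to0$ and makes
the last bracket in Eq.~(\ref{upper}) at least $1-4/N$. The bounds
(\ref{upper}) and (\ref{lower}) then meet, which is our main result:
\begin{equation}\label{main}
[\delta\omega]_{\rm opt}=\frac{2+o(1)}{(1-2a/\lambda)\,N\tau},
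\qquad a<\frac\lambda2 .
\end{equation}
The leading term depends neither on $\Gamma$ nor on the orientation of
the dipoles. It differs from the limit for atoms that do not decay only
by the factor $1/\nu_c$. Its divergence at $a=\lambda/2$ marks the
transition to the $1/\sqrt N$ regime.

The construction extends to two- and three-dimensional arrays made of
parallel rows of $N_1$ atoms with spacing $a$. We use the product of the
states (\ref{jastrow}) over the rows. Emissions from different rows lead
to orthogonal states, so their rates add. Equation~(\ref{upper}) then
holds with $\nu_cN-s$ replaced by $N(\nu_c-s/N_1)$ and
$N^2e^{-\pi s^2/N}$ replaced by $NN_1e^{-\pi s^2/N_1}$. Conversely, in
any geometry
\begin{equation}
\hat I=\sum_{ij}\Gamma_{ij}\sigma_j^-\sigma_i^++\Gamma(2\hat n-N)
\ge\Gamma(2\hat n-N),
\end{equation}
so Eq.~(\ref{lower}) holds with $n_0=\lceil N/2\rceil$ and $c=2$. For
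$\Gamma\tau\gg1$ and $N_1\gg\ln(N\Gamma\tau)$, the row construction is
therefore asymptotically within a factor $1/(1-\eta)$ of the best value
that any arrangement of the atoms allows.

\textbf{\emph{Analytical results for rings}} We now set $V=0$ and keep
the full exchange interaction. Take a ring with an even number $m$ of
atoms, arc spacing $a$, and dipoles along the axis. Define
\begin{equation}
b=\frac1{\sqrt m}\sum_{j=1}^m(-1)^j\sigma_j^-,\qquad
\ket D=b^\dagger\ket G .
\end{equation}
By rotational symmetry $\ket D$ is an exact eigenstate of $K$, with an
eigenvalue $\varepsilon-i\gamma/2$. Its exponentially long lifetime was
found in Ref.~\cite{Asenjo}, and the coupling between such rings was
studied in Ref.~\cite{Moreno}. We need an explicit bound. Let
\begin{equation}
\kappa=\zeta-\tanh\zeta>0,\qquad\cosh\zeta=1/\eta ,
\end{equation}
and assume from now on that $e^{-\kappa m}\le1/10$. Appendix C shows that
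\begin{equation}\label{ringrate}
\gamma\le5m\Gamma e^{-\kappa m}.
\end{equation}

We stack $M$ such rings on a common axis, with aligned atoms and a
distance $m\lambda/\pi$ between neighboring rings, so that $N=Mm$. The
protected state is $\ket\psi=\ket D^{\otimes M}$. Products of singly
excited subsystems were recently used for a waveguide, where detunings
suppress the crosstalk~\cite{Rubies}. Here the interference that
suppresses the emission also suppresses the exchange between rings, and
Appendix C gives
\begin{equation}\label{quasi}
\|(K-M\varepsilon)\psi\|\le8N\Gamma e^{-\kappa m}.
\end{equation}
Because $e^{-iKt}$ is a contraction,
$\|(e^{-i(K-M\varepsilon)\tau}-1)\psi\|\le\tau\|(K-M\varepsilon)\psi\|$.
This bounds $1-|\mathcal C|$, and Eq.~(\ref{cat}) with $n=M$ yields
\begin{equation}\label{stack}
\delta\omega\le\frac{m}{N\tau\,\big(1-8N\Gamma\tau e^{-\kappa m}\big)}
\end{equation}
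whenever the bracket is positive. Rings of size
$m=\kappa^{-1}\ln(N\Gamma\tau)+O(1)$ make the bracket as close to one as
desired. Free evolution thus reaches the Heisenberg limit up to a factor
of about $\kappa^{-1}\ln(N\Gamma\tau)$, at any fixed spacing below
$\lambda/2$.

As an example, take the spacing $a=0.3\lambda$ of Ref.~\cite{ORG}, with
$N=10^4$ and $\Gamma\tau=10^3$. For independent atoms,
Eq.~(\ref{bench}) requires $\tau\delta\omega\ge0.158$. Inserting $m=80$
into Eq.~(\ref{stack}) gives $\tau\delta\omega\le8.1\times10^{-3}$.
Inserting $s=320$ into Eq.~(\ref{upper}) gives
$\tau\delta\omega\le6.0\times10^{-4}$.

These protocols use entangling pulses, but a ring also gives an unbounded
gain without them. We keep the sequence of Ref.~\cite{ORG}, with
alternating phases, and change only the area of the first pulse. It now
prepares
\begin{equation}\label{weak}
\bigotimes_{j=1}^m
\frac{\ket g+(-1)^j\alpha\,m^{-1/2}\ket e}{\sqrt{1+\alpha^2/m}},
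\qquad\alpha^2=\frac18 .
\end{equation}
The second pulse undoes the phases and rotates each atom by $\pi/2$, so
that the measured observable is $\pm\sqrt m\,(b+b^\dagger)/2$. A weak
first pulse places most of the coherence between $\ket G$ and $\ket D$.
In Appendix D we bound the contribution of all other sectors and find
$\delta\omega\le2.9/\tau$ for $\gamma\tau\le2/5$.

For $M$ independent rings this value is divided by $\sqrt M$. The
couplings between rings tend to zero with their separation, and the
signal and its variance depend continuously on these couplings. For
sufficiently distant rings we therefore have
\begin{equation}\label{product}
\delta\omega\le\frac3\tau\sqrt{\frac mN}
\qquad\text{if}\quad\Gamma\tau\le\frac{e^{\kappa m}}{13\,m}.
\end{equation}
A single ring thus reaches $\delta\omega\le39N\Gamma e^{-\kappa N}$,
whereas the conventional sequence on independent atoms gives
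$e\Gamma/(2\sqrt N)$ at its optimal time~\cite{ORG}. At a prescribed
$\tau\gg1/\Gamma$, rings of $m=O(\ln\Gamma\tau)$ atoms come within a
factor $3\sqrt m$ of the projection-noise limit $1/(\sqrt N\tau)$ of atoms
that do not decay.

An experiment would have to meet several conditions. Cancelling
$H_{\rm dd}$ requires additional exchange couplings. Such a cancellation
has been demonstrated for a pair of superconducting qubits~\cite{Kannan}
and proposed as a way to stabilize dark states~\cite{Rubies}, but it is
demanding for atoms. The ring protocols avoid it at the price of a shift
$\varepsilon$ of the fringes, which must be calibrated from the geometry.
We have also assumed ideal pulses and pinned atoms. Atomic motion sets a
floor on the decay rate of dark states~\cite{Eltohfa}. If imperfections
add an independent decay at a rate $\gamma_0$, Eq.~(\ref{bench}) applies
with $\gamma_{\min}\ge\gamma_0$, so Heisenberg scaling can extend only up
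to $N\gamma_0\tau$ of order one.

\textbf{\emph{Concluding remarks}} Collective emission in free space is
compatible with Heisenberg scaling for interrogation times far beyond the
atomic lifetime. In a chain, the optimal sensitivity is set by the
critical filling $1/2-a/\lambda$, which separates exponentially weak from
extensive emission. Two questions remain open. We do not know whether the
logarithm in the ring protocol can be removed without any control between
the pulses. We also have not determined the optimum when error correction
is allowed during the interrogation, although the bound
$\delta\omega\ge1/(N\tau)$ limits any further gain over Eq.~(\ref{main})
to the factor $1/\nu_c$.

\textbf{\emph{Appendix A: Emission below the critical filling}} For a
sequence $f$ we write $\tilde f(q)=\sum_xf(x)e^{-iqx}$. Put
$\Delta=\pi s/N$ and define the Dolph-Chebyshev weights~\cite{Dolph}
$v(0),\dots,v(s)$ by
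\begin{equation}
\tilde v(q)=e^{-isq/2}\,
\frac{T_s\big(\cos(q/2)/\cos(\Delta/2)\big)}
{T_s\big(1/\cos(\Delta/2)\big)},
\end{equation}
where $T_s$ is the Chebyshev polynomial. They sum to one. We have
$|T_s|\le1$ on $[-1,1]$ and $1/\cos(\Delta/2)\ge\cosh(\Delta/2)$. Hence
$|\tilde v(q)|\le2e^{-s\Delta/2}$ whenever $q$ is at least $\Delta$ away
from $2\pi\mathbb Z$.

The window $w$ is the convolution of $v$ with the indicator function of
$\{0,\dots,L-1\}$. It is supported on the chain, and
$\tilde w=\Theta\tilde v$ with $\Theta(q)=\sum_{x=0}^{L-1}e^{-iqx}$. For
every $x$ we have $\sum_jw(x+jL)=1$. At most two terms of this sum are
nonzero because $N\le2L$, so
\begin{equation}\label{partition}
\sum_j|w(x+jL)|^2\ge\tfrac12 .
\end{equation}
Every residue class modulo $L$ thus contains a site with $w\ne0$. Since
$n\le L$, the state (\ref{jastrow}) is nonzero.

Fix a set $X$ of $n-1$ sites and let $f_X(x)=\psi(x,X)$, which vanishes
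for $x\in X$. It has the form
\begin{equation}
f_X(x)=w(x)\sum_{|l|\le n-1}c_l\,e^{iq_lx},\qquad
q_l=\pi+\frac{2\pi l}{L}.
\end{equation}
For $n\le n_s$, Eq.~(\ref{ns}) gives $2\pi|l|/L\le\pi(1-\eta)-\Delta$.
The $q_l$ are therefore distinct modulo $2\pi$ and at least $\Delta$ away
from the light cone. The modulus of the sum over $l$ has period $L$, so
Eq.~(\ref{partition}) implies $\|f_X\|^2\ge(L/2)\sum_l|c_l|^2$.

Next, $\tilde f_X(q)=\sum_lc_l\,\Theta(q-q_l)\tilde v(q-q_l)$, and
$\sum_l|\Theta(q-q_l)|^2\le L^2$ by the discrete Parseval identity. For
$|q|\le\pi\eta$ the Cauchy-Schwarz inequality gives
\begin{equation}
|\tilde f_X(q)|^2\le4L^2e^{-s\Delta}\sum_l|c_l|^2
\le8Le^{-s\Delta}\|f_X\|^2 .
\end{equation}
The amplitude of $\sigma(q)\ket\psi$ on the configuration $X$ is
$\tilde f_X(q)$, and $\sum_X\|f_X\|^2=n$ for normalized $\psi$. Hence
$\|\sigma(q)\psi\|^2\le8nLe^{-s\Delta}$ throughout the light cone.
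Equation~(\ref{cone}) now gives Eq.~(\ref{dark}).

\textbf{\emph{Appendix B: Emission above the critical filling}} We prove
Eq.~(\ref{bright}) by contradiction, so the constant $c$ is not explicit.
The idea is that an excitation in a dark state is band limited and must
have a double zero at every other excitation, while a band-limited
function can only have a bounded density of zeros.

\emph{Passage to the infinite chain.} Call a sequence $f$ on $\mathbb Z$
radiative if $\tilde f$ is smooth and supported, modulo $2\pi$, in a
compact subset of $(-\pi\eta,\pi\eta)$. Put
$\sigma[f]=\sum_xf(x)\sigma_x^-$ and $n_x=\sigma_x^+\sigma_x^-$. Call a
translation-invariant state $\Phi$ of the infinite chain dark if
$\Phi(\sigma[f]^\dagger\sigma[f])=0$ for all radiative $f$. Its filling is
$\nu=\Phi(n_x)$.

If Eq.~(\ref{bright}) fails, there are normalized states $\psi_N$, for a
sequence of $N\to\infty$, with $\hat n\ge\nu_0N$ and
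$\langle\hat I\rangle/(\Gamma N)\to0$. Extend $\psi_N$ by ground-state
atoms, and average it over the $N$ translations that bring a site of the
chain to the origin. Call the result $\Phi_N$. For radiative $f$,
Parseval's identity and Eq.~(\ref{cone}) give
\begin{align}
\Phi_N(\sigma[f]^\dagger\sigma[f])
&\le\frac1N\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,
|\tilde f(-q)|^2\,\|\sigma(q)\psi_N\|^2\nonumber\\
&\le C_f\,\frac{\langle\hat I\rangle}{\Gamma N}\to0 ,
\end{align}
because $W$ is bounded below on the support of $\tilde f$. Any weak-$*$
limit point of the $\Phi_N$ is therefore translation invariant and dark,
with $\nu\ge\nu_0$. It remains to show that every dark state has
$\nu\le\nu_c$.

The dark states form a closed face of the compact convex set of
translation-invariant states, and $\nu$ is continuous and affine. Its
maximum is thus attained at an extremal invariant state $\Phi$. Such a
state is ergodic (Ref.~\cite{BR}, Sec.~4.3), which implies
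\begin{equation}\label{ergodic}
\lim_{t\to\infty}\frac1{2t}\sum_{|x|<t}\Phi(O^\dagger n_xO)
=\nu\,\Phi(O^\dagger O)
\end{equation}
for every quasi-local operator $O$. We work in the GNS representation of
$\Phi$, with cyclic vector $\ket\Phi$, and may assume $\nu>0$.

\emph{Zeros of the band-limited field.} Fix $d$ with $1-\eta<d<1$. Take a
smooth function $\tilde\chi$ that is supported in $[-\pi d,\pi d]$ and
equals one on a neighborhood of $[-\pi(1-\eta),\pi(1-\eta)]$. Define
\begin{align}
\chi(z)&=\int\frac{dq}{2\pi}\,\tilde\chi(q)e^{iqz},\nonumber\\
A(z)&=\sum_x\chi(z-x)(-1)^x\sigma_x^- .
\end{align}
Two integrations by parts give
$|\chi(z)|\le{\rm const}\,(1+|z|)^{-2}e^{\pi d|{\rm Im}z|}$. So $A$ is
entire and $\|A(z)\|\le C_0e^{\pi d|{\rm Im}z|}$.

At an integer $x$, the difference $A(x)-(-1)^x\sigma_x^-$ is of the form
$\sigma[f]$ with radiative $f$, and it annihilates $\ket\Phi$. All
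lowering operators commute. Hence $A(x)$ acts as $\pm\sigma_x^-$, and
$A(x)^2$ as zero, on every vector obtained from $\ket\Phi$ by lowering
operators.

Let $F_p(z)=A(z)^p\ket\Phi$ for $p\ge1$, and write $A(x+t)=A(x)+tQ(t)$
with $Q$ entire. The binomial expansion stops after two terms,
\begin{equation}\label{expand}
F_p(x+t)=\left[t^pQ(t)^p\pm p\,t^{p-1}\sigma_x^-Q(t)^{p-1}\right]\ket\Phi .
\end{equation}
Thus $F_p$ vanishes to order at least $p-1$ at every integer.

More is true if $F_{p+1}\equiv0$. The coefficient of $t^p$ in
Eq.~(\ref{expand}), written for $p+1$, then gives
$\sigma_x^-Q(0)^p\ket\Phi=0$. It follows that
\begin{equation}
\sigma_x^-F_p(x+t)=t^p\sigma_x^-Q(t)^p\ket\Phi=O(t^{p+1}).
\end{equation}
In this case $n_xF_p$ vanishes to order at least $p+1$ at $x$. We collect
both statements in the operator-valued order
$o_x=p-1+2\epsilon n_x$, where $\epsilon=1$ if $F_{p+1}\equiv0$ and
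$\epsilon=0$ otherwise.

\emph{Counting the zeros.} We adapt the proof of Jensen's formula.
Suppose $F_p\not\equiv0$, and choose a real non-integer $z_0$ with
$\phi=F_p(z_0)\neq0$. On the disc $|z-z_0|\le\ell$ define
\begin{equation}
B(z)=\prod_{|x-z_0|<\ell}
\left[\frac{\ell^2-(x-z_0)(z-z_0)}{\ell\,(z-x)}\right]^{o_x}.
\end{equation}
The factors commute, and $B$ is unitary on the boundary of the disc. The
zeros found above cancel its poles, so $BF_p$ is analytic and
$\ln\|BF_p\|$ is subharmonic. The mean of $|{\rm Im}z|$ over the boundary
is $2\ell/\pi$, which gives
\begin{equation}
\ln\|B(z_0)\phi\|\le2pd\,\ell+p\ln C_0 .
\end{equation}
On the other hand, let $\langle\cdot\rangle_\phi$ denote the expectation
in $\phi/\|\phi\|$. Convexity of the exponential gives
\begin{align}
\ln\frac{\|B(z_0)\phi\|}{\|\phi\|}
&\ge\sum_{|x-z_0|<\ell}\langle o_x\rangle_\phi
\ln\frac{\ell}{|x-z_0|}\nonumber\\
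&=\int_0^\ell\frac{dt}t\sum_{|x-z_0|<t}\langle o_x\rangle_\phi
\nonumber\\
&=2\ell\,(p-1+2\epsilon\nu)+o(\ell),
\end{align}
where the last step uses Eq.~(\ref{ergodic}) with $O=A(z_0)^p$. Letting
$\ell\to\infty$ we find
\begin{equation}\label{count}
p-1+2\epsilon\nu\le pd\qquad\text{whenever }F_p\not\equiv0 .
\end{equation}

In particular $F_p\equiv0$ for all $p>1/(1-d)$. Also $F_1\not\equiv0$,
since $\|F_1(0)\|^2=\nu>0$. There is thus a largest $p\ge1$ with
$F_p\not\equiv0$, and for this $p$ we have $\epsilon=1$.
Equation~(\ref{count}) becomes $2\nu\le1-p(1-d)\le d$. Letting $d$
decrease to $1-\eta$ gives $\nu\le\nu_c$, which completes the proof.

\textbf{\emph{Appendix C: Estimates for rings}} We use the standard
aliasing bound for analytic functions. Let $F(\varphi)$ be
$2\pi$-periodic and analytic, with $|F|\le F_0$ for
$|{\rm Im}\varphi|\le y$. Its $l$th Fourier coefficient is at most
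$F_0e^{-|l|y}$ in modulus. Only odd multiples of $m/2$ survive an
alternating sum over the ring, so
\begin{equation}\label{alias}
\Big|\sum_{j=1}^m(-1)^jF(2\pi j/m)\Big|
\le\frac{2mF_0\,e^{-my/2}}{1-e^{-my}} .
\end{equation}
The ring radius $r_0$ satisfies $2k_0r_0=\eta m=m/\cosh\zeta$.

First apply Eq.~(\ref{alias}) to the plane wave in Eq.~(\ref{angular}),
with $y=\zeta$ and $F_0=e^{k_0r_0\sinh\zeta}=e^{(m/2)\tanh\zeta}$. This
gives $\gamma\le4m\Gamma e^{-\kappa m}/(1-e^{-m\zeta})^2$. Since
$e^{-m\zeta}\le e^{-\kappa m}\le1/10$, Eq.~(\ref{ringrate}) follows.

Now take two rings $\mu\ne\mu'$ of the stack, with $h=|\mu-\mu'|$. For
atoms at relative azimuth $\varphi$, Eq.~(\ref{green}) defines a function
$K_h(\varphi)$ through
\begin{equation}
\xi^2=4m^2h^2+2(k_0r_0)^2(1-\cos\varphi)
\end{equation}
and $\cos^2\theta=4m^2h^2/\xi^2$. In the strip
$|{\rm Im}\varphi|\le2\zeta$ we have
\begin{align}
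{\rm Re}\,\xi^2&\ge4m^2h^2-m^2\tanh^2\zeta\ge3m^2h^2,\nonumber\\
|{\rm Im}\,\xi^2|&\le m^2\tanh\zeta .
\end{align}
So $\xi$ is analytic there, with ${\rm Re}\,\xi\ge\sqrt3\,mh$,
$|{\rm Im}\,\xi|\le m\tanh\zeta$ and $|\cos^2\theta|\le4/3$. For $m\ge2$
this gives
\begin{equation}
|K_h|\le\frac{3\Gamma e^{m\tanh\zeta}}{4|\xi|}
\left(\frac73+\frac5{|\xi|}+\frac5{|\xi|^2}\right)
\le\frac{2\Gamma e^{m\tanh\zeta}}{mh}.
\end{equation}
Equation~(\ref{alias}) with $y=2\zeta$ then bounds
$g_h=\sum_j(-1)^jK_h(2\pi j/m)$ by
$|g_h|\le4.1\,\Gamma e^{-\kappa m}/h$.

By rotational symmetry, $K$ acts on $\ket\psi=\ket D^{\otimes M}$ as
\begin{equation}
(K-M\varepsilon)\ket\psi=-\frac{iM\gamma}2\ket\psi
+\sum_{\mu\ne\mu'}g_{|\mu-\mu'|}\,b_\mu^\dagger b_{\mu'}\ket\psi .
\end{equation}
The vectors $b_\mu^\dagger b_{\mu'}\ket\psi$ have different ring
occupations and are mutually orthogonal. Each has squared norm $2-2/m$.
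Using $\sum_hh^{-2}=\pi^2/6$, their sum has norm at most
$11\sqrt M\,\Gamma e^{-\kappa m}\le5.5N\Gamma e^{-\kappa m}$. The first
term has norm at most $2.5N\Gamma e^{-\kappa m}$ by
Eq.~(\ref{ringrate}). Adding the two proves Eq.~(\ref{quasi}).

\textbf{\emph{Appendix D: The weak first pulse}} Write the state
(\ref{weak}) as $\sum_n\sqrt{P_n}\ket n$, where $\ket n$ is normalized
and has $n$ excitations. Then $\ket1=\ket D$, $P_1=\alpha^2P_0$,
$nP_n\le\alpha^2P_{n-1}$ and $P_0\ge e^{-\alpha^2}$. Let $\mathcal E$ be
the evolution over the time $\tau$ at $\omega=0$. It commutes with the
rotations generated by $\hat n$, so for $r=1,2$
\begin{equation}
\langle b^r\rangle=e^{-ir\omega\tau}\sum_{n\ge r}\sqrt{P_nP_{n-r}}\;
{\rm Tr}\big[b^r\mathcal E(\ket n\bra{n-r})\big].
\end{equation}
The map $\mathcal E$ contracts the trace norm and never adds
excitations, and $b^\dagger b\le\hat n$. The trace is therefore at most
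$\sqrt{n!/(n-r)!}$ in modulus, and the $n$th term is at most
$\alpha^rP_{n-r}$. For $r=n=1$ the term has modulus exactly
$\alpha P_0e^{-\gamma\tau/2}$. Hence
\begin{equation}
|\langle b\rangle|\ge\alpha\big[P_0e^{-\gamma\tau/2}-(1-P_0)\big],
\qquad|\langle b^2\rangle|\le\alpha^2 .
\end{equation}
Together with $[b,b^\dagger]=1-2\hat n/m\le1$ and
$\langle b^\dagger b\rangle\le\langle\hat n\rangle\le\alpha^2$, this gives
$\langle(b+b^\dagger)^2\rangle\le1+4\alpha^2$ for all $\omega$. The
largest slope of $\langle b+b^\dagger\rangle$ as a function of $\omega$ is
$2\tau|\langle b\rangle|$. For $\alpha^2=1/8$ and $\gamma\tau\le2/5$ we
conclude that
\begin{equation}
\tau\,\delta\omega\le
\frac{\sqrt{1+4\alpha^2}}
{2\alpha\,[e^{-\alpha^2}(1+e^{-1/5})-1]}<2.9 .
\end{equation}
By Eq.~(\ref{ringrate}), the condition in Eq.~(\ref{product}) implies
$\gamma\tau\le2/5$.

\end{document}
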